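\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}

\title{\sc Explicit determination of all level-2 root spaces of $E_{10}$\\
and of its longitudinal states at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal basis is given, in terms of DDF operators, for every
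level-2 root space of the hyperbolic Kac--Moody algebra $E_{10}$,
together with a basis of the missing states. At every level $\ell$ the
longitudinal states that occur in $E_{10}$ are determined exactly.
Their character is $\prod_{j=2}^{\ell}(1-q^j)^{-1}$. This sharpens
Borcherds' bound on the root multiplicities and shows that $E_{10}$
contains an asymptotically vanishing fraction of the physical string
states.
\end{abstract}

\section{Introduction}

The root spaces of finite and affine Kac--Moody algebras can be written
down in closed form \cite{Kac}. Nothing comparable is known for a
hyperbolic algebra. For $E_{10}$ one proceeds by the level with respect
to the affine subalgebra $E_9$. Following Feingold and Frenkel
\cite{FF}, Kac, Moody and Wakimoto \cite{KMW} found the level-2 sector
as an abstract $E_9$-module and computed its multiplicities. Bauer and
Bernard \cite{BB} obtained the multiplicities at level 3.

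String theory gives access to the elements themselves. The algebra
$E_{10}$ lies in the Lie algebra $\fg$ of physical states of a
compactified bosonic string \cite{Fr,Bo}, and $\fg$ has a basis of
transversal and longitudinal DDF states \cite{DDF,Br}. One then has to
decide which combinations of these states belong to $E_{10}$. Gebert
and Nicolai \cite{GN95} did so for the 192-dimensional root space of the
level-2 root $\Lambda_7$. B\"arwald and Gebert \cite{BG} treated the
727-dimensional root space of $\Lambda_1$ by computer algebra, and both
examples were analysed further in \cite{BGGN}. Gebert, Nicolai and West
\cite{GNW} expressed the decoupling of longitudinal states through
``decoupling polynomials'', which they computed up to degree seven.

More recently, the DDF method has been combined with coset Virasoro
algebras for the rank-3 algebra $A_1^{++}$ \cite{CKMN,KMN}. This gives
redundant generating sets up to level five; the systematics of the
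longitudinal states is listed as an open problem in \cite{KMN}. For
critical strings, Driscoll-Spittler \cite{DS} has written the Lie
bracket in terms of the transversal vertex algebra. Legros \cite{Le} has
given a computer-assisted proof of Frenkel's multiplicity bound for
$A_1^{++}$. That bound is false for $E_{10}$ \cite{KMW}, where one has
instead Borcherds' bound by the number of all physical states \cite{Bo}.

In this paper we determine all level-2 root spaces of $E_{10}$ and their
orthogonal complements (Theorem~\ref{thm:two}). One formula covers every
mass level, and the root spaces of \cite{GN95} and \cite{BG} are its
cases $n=3$ and $n=4$. We also determine the longitudinal states
occurring in $E_{10}$ at every level and in every degree
(Theorem~\ref{thm:long}). The resulting multiplicity bound is strictly
smaller than Borcherds' for every timelike root
(Corollary~\ref{cor:bound}). We do not obtain bases of the root spaces
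beyond level 2.

Two ideas are borrowed from light-cone string theory. Amplitudes of DDF
states are governed by Mandelstam's map \cite{Ma,BMP,Er}, and the
joining of two strings is described by a twist field \cite{DVV}. For the
$E_8$ lattice this twist field has weight $\frac12$, and we shall see
that it acts as a single free fermion.

Section 2 recalls the string model and the DDF operators. Section 3
states the results and compares them with the known examples. The proofs
are given in the appendix.

\section{Vertex algebras and DDF states}

We work over $\C$ and number the simple roots $r_{-1},r_0,\dots,r_8$ of
$E_{10}$ as in \cite{BG}. They span the lattice $I\!I_{9,1}$. If $\delta$
is the null root of $E_9$, the {\bf level} of a lattice vector $x$ is
$\ell(x)=-\delta\cdot x$. Let $Q$ be the $E_8$ lattice spanned by
$r_1,\dots,r_8$, and put $\delta'=r_{-1}+\delta$. Then
\[
I\!I_{9,1}=Q\oplus(\Z\delta+\Z\delta'),\qquad
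\delta^2=\delta'^2=0,\qquad \delta\cdot\delta'=-1 .
\]
The component of $x$ in $Q$ is denoted by $\bar x$.

The lattice vertex algebra \cite{Bo,FLM} is built from oscillators with
$[x(m),x'(p)]=m\,x\cdot x'\,\delta_{m+p,0}$ and ground states $\e^r$,
whose vertex operators are
\[
\cV(\e^r,z)=\exp\Big(\sum_{m>0}\frac{r(-m)}{m}z^m\Big)\,\e^r z^{r(0)}
\exp\Big(-\sum_{m>0}\frac{r(m)}{m}z^{-m}\Big).
\]
Here $\e^r\e^s=\epsilon(r,s)\e^{r+s}$. We take for $\epsilon$ the product
of a standard cocycle on $Q$ and the bimultiplicative cocycle with
$\epsilon(\delta',\delta)=-1$ and
$\epsilon(\delta,\delta')=\epsilon(\delta,\delta)=\epsilon(\delta',\delta')=1$.

The {\bf physical states} are the primary states of weight 1. Modulo
null states they form the Lie algebra $\fg$, with bracket
$[\psi,\varphi]=\Res_z\cV(\psi,z)\varphi$. The states $\e^{\pm r_i}$
generate $E_{10}$. Elements of $\fg$ orthogonal to $E_{10}$ for the
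string scalar product are called {\bf missing states}. A superscript
$(\Lambda)$ denotes a root space, and $[\ell]$ the sum of all root spaces
of level $\ell$.

Let $\Lambda$ be a root of level $\ell>0$. Throughout we write
\begin{equation}\label{eq:data}
n=1-\tfrac12\Lambda^2,\qquad \lambda=\bar\Lambda,\qquad
k=-\delta/\ell,\qquad a=\Lambda+nk ,
\end{equation}
and $\ket a$ is the tachyonic ground state of momentum $a$. The
{\bf transversal} and {\bf longitudinal DDF operators} in $d$ dimensions
are
\begin{equation}\label{eq:DDF}
A^i_m=\Res_z\,\xi_i(z)\cV(\e^{mk},z),\qquad
A^-_m=\mathcal L_m-\frac12\sum_{i=1}^{d-2}\sum_{p\in\Z}
:\!A^i_pA^i_{m-p}\!:\, .
\end{equation}
The $\xi_i$ are orthonormal and orthogonal to $a$ and $k$, and
$\xi(z)=\sum_p\xi(p)z^{-p-1}$. Brower's operator $\mathcal L_m$ is built
from $a$ and $k$ alone and does not depend on $d$. We need the following
facts (\cite{Br,GN95}; see \cite[Theorem 1]{BGGN}).

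\begin{itemize}
\item[(D1)] The DDF operators commute with the Virasoro constraints and
satisfy $A_m^\dagger=A_{-m}$ and
$[A^i_m,A^j_p]=m\delta^{ij}\delta_{m+p,0}$. The $A^-_m$ commute with the
$A^i_p$ and form a Virasoro algebra of central charge $26-d$. The modes
with $m\ge0$ annihilate $\ket a$, and the negative modes generate from it
all physical states of momentum $\Lambda$.
\item[(D2)] For $d=10$, the ordered monomials of degree $n$ without
$A^-_{-1}$ give a basis of $\fg^{(\Lambda)}$. The scalar product on this
space is positive definite.
\end{itemize}

For $m\neq0$ the operator $A^i_m$ is unchanged when a multiple of
$\delta$ is added to $\xi_i$. We may therefore take the polarizations in
$Q\otimes\C$ and write $x\cdot A_m$ for the operator with polarization
$x$.

Let $V$ be the vertex algebra of the lattice $Q$. It has a stress tensor
$T(z)=\sum T_mz^{-m-2}$ of central charge 8 and $E_8$ currents
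$X(z)=\sum X_mz^{-m-1}$, under which it is the basic representation. Let
$U$ be the Virasoro vacuum module of central charge 16, with generators
$A^-_m$ and basis
\[
A^-_{-m_1}\cdots A^-_{-m_s}\one,\qquad m_1\ge\dots\ge m_s\ge2 .
\]
We identify $\ket a$ with $\e^\lambda\otimes\one$ and $x\cdot A_m$ with
the oscillator $x(m)$ of $V$. By (D2), $\fg^{(\Lambda)}$ becomes the part
of $V\otimes U$ of momentum $\lambda$ and {\bf degree} $n$, where the
degree counts the excitations above $\e^\lambda\otimes\one$. The
conformal weight of this part is $n+\frac12\lambda^2$. If
$\Lambda=\ell\delta'+p\delta+\lambda$, the weight equals $1+\ell p$. Thus
\begin{equation}\label{eq:ident}
\fg^{[\ell]}=\text{the part of }V\otimes U\text{ of weight }\equiv1
\pmod\ell .
\end{equation}

\section{$E_{10}$ and its root spaces}

\subsection{Longitudinal states at arbitrary level}

A series $f(z)\in z+\C[[z^{-1}]]$ can be written uniquely as
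$\exp(\sum_{p\ge1}v_pz^{1-p}\partial_z)\,z$. We put
\begin{equation}\label{eq:Gamma}
\Gamma_f=\exp\Big(\sum_{p\ge1}v_pT_{-p}\Big),\qquad
\Omega_f=\exp\Big(\sum_{p\ge1}v_pA^-_{-p}\Big)\one .
\end{equation}
These expressions are finite in each degree. Our starting point is a
version of the light-cone vertex that includes the longitudinal states.

\begin{proposition}\label{prop:comm}
Let $s_1,\dots,s_N$ be real roots whose sum $\Lambda$ is a root of level
$\ell>0$. Put $z_N=0$ and
\[
f(z)=z\prod_{j=1}^N\Big(1-\frac{z_j}{z}\Big)^{\ell(s_j)/\ell},\qquad
\ket{\mathbf z}=\exp\Big(\sum_{m>0}\sum_{j=1}^N\frac{z_j^m}{m}\,
\bar s_j\cdot A_{-m}\Big)\e^\lambda .
\]
Then
\begin{equation}\label{eq:comm}
[\e^{s_1},[\dots,[\e^{s_{N-1}},\e^{s_N}]\dots]]
=\Res_{z_1,\dots,z_{N-1}}\prod_{i<j}\epsilon(s_i,s_j)(z_i-z_j)^{s_i\cdot s_j}\;
\Gamma_f\ket{\mathbf z}\otimes\Omega_f ,
\end{equation}
where the product is expanded for $|z_1|>\dots>|z_{N-1}|$. The element
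$X\otimes\e^{-m\delta}$ of $E_9$, with $X\in E_8$, acts on $\fg^{[\ell]}$
as $X_{\ell m}\otimes1$.
\end{proposition}

The last statement is a form of the result of \cite{GN97}. It gives the
familiar description $E_{10}^{[1]}=V\otimes\one$.

For $f=(z^\ell+t_2z^{\ell-2}+\dots+t_\ell)^{1/\ell}$, expand
\begin{equation}\label{eq:W}
\Omega_f=\sum_{k_2,\dots,k_\ell\ge0}t_2^{k_2}\cdots t_\ell^{k_\ell}\;
\Omega_{k_2\dots k_\ell}.
\end{equation}
The coefficient $\Omega_{k_2\dots k_\ell}\in U$ has degree $\sum jk_j$.
Let $W_\ell$ be the span of these coefficients.

\begin{theorem}\label{thm:long}
For every $\ell\ge1$, the smallest subspace $W\subset U$ with
$E_{10}^{[\ell]}\subset V\otimes W$ is $W_\ell$. The vectors
$\Omega_{k_2\dots k_\ell}$ form a basis of $W_\ell$, so its character is
$\prod_{j=2}^\ell(1-q^j)^{-1}$.
\end{theorem}

Equivalently, a longitudinal state is missing at level $\ell$ for every
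choice of transversal factor if and only if it is orthogonal to
$W_\ell$. Its scalar product with $\Omega_f$ plays the role of the
decoupling polynomial of \cite{GNW}. At level 3, for instance, the
degree-4 part of $W_3$ is spanned by $(A^-_{-2}A^-_{-2}-A^-_{-4})\one$.

At level 2 we have $f=(z^2+t)^{1/2}$. Here $v_2=t/2$ and all other $v_p$
vanish, so
\begin{equation}\label{eq:B}
\Omega_f=\sum_{j\ge1}t^{j-1}B_j,\qquad
B_j=\frac{1}{(j-1)!}\Big(\frac{A^-_{-2}}{2}\Big)^{j-1}\one .
\end{equation}
Thus $A^-_{-2}$ is the only longitudinal operator needed at level 2.

Let $\phi(q)=\prod_{m\ge1}(1-q^m)$.

\begin{corollary}\label{cor:bound}
For every root $\Lambda$ of $E_{10}$ of level $\ell>0$,
\begin{equation}\label{eq:bound}
\mult(\Lambda)\le\text{coefficient of }q^n\text{ in }\quad
\phi(q)^{-8}\prod_{j=2}^{\ell}(1-q^j)^{-1}.
\end{equation}
For timelike $\Lambda$ in the fundamental Weyl chamber this is strictly
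less than $\dim\fg^{(\Lambda)}$. For every timelike root,
\begin{equation}\label{eq:exp}
\log\mult(\Lambda)\le(\pi\sqrt6-c_0)\sqrt n,\qquad
c_0=\frac1\pi\sqrt{\frac23}\;\e^{-\pi\sqrt3}.
\end{equation}
Hence $\mult(\Lambda)/\dim\fg^{(\Lambda)}\to0$ as $\Lambda^2\to-\infty$,
uniformly in the level.
\end{corollary}

Borcherds' bound $\dim\fg^{(\Lambda)}$ is obtained from \eqref{eq:bound}
by replacing $\ell$ with $\infty$. The new bound is not exact, because it
ignores the constraints on the transversal factor. For $\Lambda_1$ it
gives 771, between the true value 727 and $\dim\fg^{(\Lambda_1)}=780$. We
now solve the remaining constraints at level 2.

\subsection{The level-2 root spaces}

Let $M$ be the Fock space of the transversal operators with odd index.
For $x,\mu\in Q$ define operators on $M$ by
\begin{align}
\Phi^x(w)=\sum_{m\in\Z}\Phi^x_mw^{-m}
&=\exp\Big(\sum_{p>0\text{ odd}}\frac{x\cdot A_{-p}}{p}w^p\Big)
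\exp\Big(-\sum_{p>0\text{ odd}}\frac{x\cdot A_{p}}{p}w^{-p}\Big),
\label{eq:Phi}\\
L^\mu_m&=\frac1{64}\sum_{p\text{ odd}}:\!A_p\cdot A_{2m-p}\!:
+\frac{\delta_{m0}}{32}
+\frac1{512}\sum_{\alpha}(-1)^{\alpha\cdot\mu}\,\Phi^{2\alpha}_{2m},
\label{eq:L}
\end{align}
where $\alpha$ runs over the 240 roots of $E_8$. The $L^\mu_m$ depend
only on $\mu$ modulo $2Q$, and they form a Virasoro algebra with
$c=\frac12$. They represent the $E_8$-type Ising vectors of
\cite{DLMN}. They are also the coset counterparts of the level-2
Sugawara operators of \cite{GKN}.

The irreducible Virasoro module $R$ with $c=\frac12$ and highest weight
$\frac1{16}$ is the Fock space of a {\bf Ramond fermion} \cite{KR}. It
has an orthonormal basis
\[
\ket J=b_{-j_1}\cdots b_{-j_r}\ket\emptyset,\qquad
J=\{j_1>\dots>j_r\}\subset\{1,2,\dots\},
\]
where $\{b_i,b_j\}=\delta_{i+j,0}$, $b_0\ket J=2^{-1/2}(-1)^{|J|}\ket J$,
and
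\begin{equation}\label{eq:Ramond}
L_m=\frac12\sum_{j\in\Z}\Big(j+\frac m2\Big):\!b_{-j}b_{m+j}\!:
+\frac{\delta_{m0}}{16},\qquad
[L_m,b_j]=-\Big(\frac m2+j\Big)b_{m+j}.
\end{equation}
Each $\ket J$ equals $P_J(L)\ket\emptyset$ for a universal polynomial
$P_J$ in the $L_{-m}$. For example, $P_{\{1\}}=2\sqrt2\,L_{-1}$ and
$P_{\{2\}}=\sqrt2\,L_{-2}$. A recursion for all $P_J$ is given in
Appendix~\ref{app:rec}.

Now let $\Lambda$ be a root of level 2. Choose mutually orthogonal roots
$\beta_1,\dots,\beta_8$ of $E_8$ such that every $\lambda\cdot\beta_i$ is
even. We show in Appendix~\ref{app:basis} that this is always possible.
Consider the transversal states
\begin{equation}\label{eq:states}
\cA\;\prod_{i=1}^8\prod_{m\in S_i}\Phi^{\beta_i}_{-m}\;
\prod_{i=1}^8P_{J_i}(L^{\beta_i})\;\e^\lambda .
\end{equation}
Here $\cA$ is a monomial in the even operators $A^i_{-2m}$. The $S_i$ are
finite sets of positive odd integers, taken in decreasing order, and the
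$J_i$ are finite sets of positive integers. If $\|S\|$ is the sum of the
elements of $S$, the state \eqref{eq:states} has degree
$\deg\cA+\sum\|S_i\|+2\sum\|J_i\|$.

\begin{lemma}\label{lem:basis}
The states \eqref{eq:states} form an orthogonal basis of the part of $V$
of momentum $\lambda$, and their norms do not depend on the $J_i$. If the
degree is congruent to $n$ modulo 2, there is a unique index $\kappa$
with
\begin{equation}\label{eq:kappa}
\lambda+\sum_i|S_i|\,\beta_i\equiv\beta_\kappa\pmod{2Q}.
\end{equation}
In that case $L^\lambda_m$ acts only on the label $J_\kappa$, and it does
so as $L_m$ acts on $R$.
\end{lemma}

We write such a state as $\ket{h;J}$, where $J=J_\kappa$ and $h$ collects
all the other labels. Let $\deg h$ be the degree of $\ket{h;\emptyset}$,
and let $H_p$ be the span of the $\ket{h;\emptyset}$ with $\deg h=p$.

\begin{theorem}\label{thm:two}
For every root $\Lambda$ of level 2, the states
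\begin{equation}\label{eq:basis}
\boxed{\;E(h,J)=\sum_{s=1}^{r}(-1)^{s-1}\,
\ket{h;J\setminus\{j_s\}}\otimes B_{j_s}\;}
\end{equation}
with $J=\{j_1>\dots>j_r\}\neq\emptyset$ and $\deg h+2\|J\|=n+2$ form an
orthogonal basis of $E_{10}^{(\Lambda)}$. The following states, taken in
degree $n$, form a basis of the missing states:
\begin{enumerate}
\item[\rm(a)] transversal monomials tensored with $u-\pi(u)$, where $u$
is a basis monomial of $U$ that is not a power of $A^-_{-2}$, and $\pi$
is the orthogonal projection onto the span of the $B_j$;
\item[\rm(b)] $\ket{h;J}\otimes B_j$ with $j\in J$;
\item[\rm(c)] $\dfrac1{j_s}\ket{h;J\setminus\{j_s\}}\otimes B_{j_s}
+\dfrac1{j_{s+1}}\ket{h;J\setminus\{j_{s+1}\}}\otimes B_{j_{s+1}}$ with
$1\le s<r$.
\end{enumerate}
The purely transversal elements of $E_{10}^{(\Lambda)}$ are exactly those
of $H_n$.
\end{theorem}

By Lemma~\ref{lem:basis}, for $p\equiv n$ modulo 2 the dimension of $H_p$
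is the coefficient of $q^p$ in
\[
\phi(q)^{-8}\prod_{m\ge1}(1+q^{2m})^{-1}
=1+8q+43q^2+184q^3+682q^4+2272q^5+6977q^6+\cdots .
\]
The number of states \eqref{eq:basis} is therefore the coefficient of
$q^{n+2}$ in $\phi(q)^{-8}[1-\phi(q^2)/\phi(q^4)]$. This is the
multiplicity formula of \cite{KMW}. Our proof does not use that formula,
so the agreement is an independent check.

For $n\le5$ only $J=\{1\},\{2\},\{3\},\{2,1\}$ contribute, and the
theorem reads
\begin{equation}\label{eq:low}
E_{10}^{(\Lambda)}=H_n\oplus A^-_{-2}H_{n-2}\oplus(A^-_{-2})^2H_{n-4}
\oplus\big(A^-_{-2}L^\lambda_{-1}-L^\lambda_{-2}\big)H_{n-4}.
\end{equation}
For $\Lambda_7$ this gives $192=184+8$, and for $\Lambda_1$ it gives
$727=682+43+1+1$. The next roots, $2\Lambda_0$ and $\Lambda_7+\delta$,
have $2472=2272+184+8+8$.

Individual states can also be compared with the lists in \cite{BG}. For
$\Lambda_1$ we have $\lambda=\sqrt2\,\xi_8$, and
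$\sum_\alpha(-1)^{\alpha\cdot\lambda}(\alpha\cdot x)^2
=12x^2-32(\lambda\cdot x)^2$. Hence
\[
L^\lambda_{-1}\ket a=\frac1{16}\Big(\sum_{i=1}^7A^i_{-1}A^i_{-1}
-3A^8_{-1}A^8_{-1}\Big)\ket a .
\]
The states $A^i_{-2}L^\lambda_{-1}\ket a$ of type (b) appear among the
missing states of \cite{BG}. So do the states of type (a), which are
multiples of $A^i_{-1}A^-_{-3}\ket a$ and
$(A^-_{-2}A^-_{-2}-4A^-_{-4})\ket a$. The one state of type (c) is a
multiple of $(A^-_{-2}L^\lambda_{-1}+2L^\lambda_{-2})\ket a$, whose scalar
product with
\[
\Big(A^8_{-1}A^8_{-1}A^-_{-2}+\gamma\sum_{i=1}^8A^i_{-1}A^i_{-3}\Big)\ket a
\]
is $-3+2\gamma$. This reproduces the coefficient $\gamma=\frac32$ found
by computer in \cite{BG}.

\appendix
\section{Proofs and calculations}

\subsection{Multiple commutators}

We prove Proposition~\ref{prop:comm}. The first step is to replace the
longitudinal operators by transversal ones.

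Add 16 free bosons of zero momentum, so that $d=26$. Physical states stay
physical, and there are new transversal operators $A^I_m$ with
$I=9,\dots,24$. By \eqref{eq:DDF}, the longitudinal operators of the
enlarged model are
\[
\tilde A^-_m=A^-_m-T'_m,\qquad
T'_m=\frac12\sum_{I=9}^{24}\sum_p:\!A^I_pA^I_{m-p}\!:\, .
\]
By (D1) they commute with all 24 families of transversal operators and
have central charge 0. Since $\tilde A^-_0\ket a=0$, a DDF state
containing one of them is orthogonal to all physical states. Modulo such
states, a monomial in the $A^-_{-m}$ may be replaced by the same monomial
in the $T'_{-m}$.

Both families have central charge 16. The replacement therefore embeds
$U$ isometrically in the Fock space $F$ of 16 bosons. The image in
$V\otimes F$ of a state $\psi\in\fg^{(\Lambda)}$ is determined by the
scalar products
\begin{equation}\label{eq:overlap}
\bra aA^{I_1}_{m_1}\cdots A^{I_s}_{m_s}\ket\psi,\qquad
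1\le I_i\le24,\quad m_i>0,\quad\textstyle\sum m_i=n .
\end{equation}

Let $\psi$ be the commutator in \eqref{eq:comm}. Normal ordering gives
\[
\psi=\Res\prod_{i<j}\epsilon(s_i,s_j)(z_i-z_j)^{s_i\cdot s_j}\,Z,\qquad
Z=\exp\Big(\sum_{m>0}\sum_j\frac{z_j^m}{m}s_j(-m)\Big)\e^\Lambda .
\]
The oscillators $k(p)$ commute with every $A^I_m$. For $p<0$ they
annihilate $\bra a$. For $p\ge0$ they act on $Z$ as the scalars
$\sum_j\ell(s_j)z_j^p/\ell$. In \eqref{eq:overlap} we may therefore
replace $\cV(\e^{mk},z)$ by $f(z)^m$ times the momentum shift. Write
$\xi[g]=\Res_z\xi(z)g(z)$. Then
\begin{equation}\label{eq:repl}
\bra aA^{I_1}_{m_1}\cdots A^{I_s}_{m_s}\ket Z
=\bra{\e^\lambda}\,\xi_{I_1}[f^{m_1}]\cdots\xi_{I_s}[f^{m_s}]\,
\big(\ket{\mathbf z}\otimes\one\big),
\end{equation}
where the right side is computed in $V\otimes F$.

Let $\hat\Gamma=\exp\sum_pv_p(T_{-p}+T'_{-p})$. From
$[T_{-p}+T'_{-p},\xi[g]]=-\xi[z^{1-p}g']$ we get
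\begin{equation}\label{eq:conj}
\hat\Gamma^{-1}\xi(m)\hat\Gamma=\xi[f^m].
\end{equation}
Also $\bra{\e^\lambda}\hat\Gamma=\bra{\e^\lambda}$. Hence \eqref{eq:repl}
is the scalar product of
$\bra{\e^\lambda}\xi_{I_1}(m_1)\cdots\xi_{I_s}(m_s)$ with
\[
\hat\Gamma(\ket{\mathbf z}\otimes\one)=\Gamma_f\ket{\mathbf z}\otimes\Omega_f .
\]
The degree-$p$ part of this vector is homogeneous of degree $p$ in the
$z_j$. Since $\sum_{i<j}s_i\cdot s_j=1-n-N$, the residue selects $p=n$.
This proves \eqref{eq:comm}.

The zero mode of $X\otimes\e^{-m\delta}$ and its adjoint preserve
physical states. Its matrix elements may therefore be computed between
transversal states of the enlarged model. Between such states all $k(p)$
with $p\ne0$ act as zero, so $\cV(\e^{-m\delta},z)$ reduces to
$z^{\ell m}$ times the momentum shift. The zero mode thus acts as
$\Res_zz^{\ell m}X(z)=X_{\ell m}$. \qed

\medskip
We shall also use translation invariance. The group law
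$\Gamma_{f\circ g}=\Gamma_f\Gamma_g$ gives
$\Gamma_{f(z-c)}=\Gamma_f\,\e^{-cT_{-1}}$, and the same holds on $U$. We
have $A^-_{-1}\one=0$, and $\e^{cT_{-1}}$ shifts all $z_j$ in
$\ket{\mathbf z}$ by $c$. Hence $\Omega_f$ and $\Gamma_f\ket{\mathbf z}$
are each invariant under a common translation of $z_1,\dots,z_N$.

\subsection{Longitudinal states}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The space $E_{10}^{[\ell]}$ is spanned by commutators \eqref{eq:comm} of
simple root vectors in which $r_{-1}$ occurs $\ell$ times. For these,
$f^\ell$ is a monic polynomial of degree $\ell$. A translation removes
its $z^{\ell-1}$ term without changing $\Omega_f$. Hence
$E_{10}^{[\ell]}\subset V\otimes W_\ell$.

In \eqref{eq:W} we have $v_1=0$. For $2\le p\le\ell$, the coefficient
$v_p$ is $t_p/\ell$ plus a polynomial in $t_2,\dots,t_{p-1}$. So every
monomial in the $t_p$ is a polynomial in $v_2,\dots,v_\ell$. The Taylor
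coefficients of $\exp(\sum_{p\ge2}v_pA^-_{-p})\one$ are symmetrized
monomials, and they form a basis of $U$ by the
Poincar\'e--Birkhoff--Witt theorem. Every monomial in the $t_p$ therefore
equals $\eta(\Omega_f)$ for some linear functional $\eta$. Thus the
coefficients in \eqref{eq:W} are linearly independent.

It remains to prove minimality for $\ell\ge2$. The minimal subspace is
graded. Let $\eta$ be a functional on the degree-$K$ part of $U$ that
does not vanish on $W_\ell$. We must find an element of $E_{10}^{[\ell]}$
that is not annihilated by $1\otimes\eta$.

The lattice $Q$ has vectors of every positive even norm. Choose
$\nu\in Q$ with $\nu^2=2(K+\ell+1)$, and put
\[
r=r_{-1},\qquad s=r_{-1}+\tfrac12\nu^2\delta+\nu,\qquad
\psi=(\operatorname{ad}\e^r)^{\ell-1}\e^s .
\]
Then $s$ is a real root and $r\cdot s=1-K-\ell$. In \eqref{eq:comm},
\[
f^\ell=z\prod_{i<\ell}(z-z_i)
=z^\ell(1+c_1z^{-1}+\dots+c_{\ell-1}z^{1-\ell}).
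\]
The function $F_\eta=\eta(\Omega_f)$ is a symmetric polynomial of degree
$K$ in $z_1,\dots,z_{\ell-1}$. It is nonzero, because every monic
polynomial can be translated so that 0 is a root.

Choose $\xi\in Q\otimes\C$ with $\xi\cdot\xi=0$ and $\xi\cdot\nu=1$. The
modes $\xi(p)$ commute with each other. The negative ones annihilate
$\bra{\e^\nu}$, and $\xi(p)\ket{\mathbf z}=\delta_{p0}\ket{\mathbf z}$ for
$p\ge0$. By \eqref{eq:conj},
\[
\bra{\e^\nu}\xi(m_1)\cdots\xi(m_s)\Gamma_f\ket{\mathbf z}
=G_{m_1}\cdots G_{m_s},
\]
where $G_m$ is the constant term of $f^m$. For $m<\ell$, $G_m$ is
$(m/\ell)c_m$ plus a polynomial in $c_1,\dots,c_{m-1}$. Hence every
symmetric polynomial $G$ in $z_1,\dots,z_{\ell-1}$ equals
$\varphi(\Gamma_f\ket{\mathbf z})$ for some functional $\varphi$ on $V$.

Take
$G=(z_1\cdots z_{\ell-1})^K\,\overline{F_\eta}(z_1^{-1},\dots,z_{\ell-1}^{-1})$,
where the bar conjugates the coefficients. Let
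$\Delta=\prod_{i<j<\ell}(z_i-z_j)$. On the torus $|z_i|=1$ we have
$\Delta^2=\pm|\Delta|^2\prod z_i^{\ell-2}$. Formula \eqref{eq:comm} now
gives
\[
(\varphi\otimes\eta)(\psi)
=\pm\Res\,\Delta^2\,G\,F_\eta\prod_{i<\ell}z_i^{1-K-\ell}
=\pm\oint_{|z_i|=1}|\Delta F_\eta|^2\prod_{i<\ell}\frac{dz_i}{2\pi\mathrm i\,z_i}
\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
The bound \eqref{eq:bound} follows from Theorem~\ref{thm:long}. For the
other statements we may assume that $\Lambda$ is a timelike root in the
fundamental chamber, so that $\Lambda\cdot r_i\le0$ for all $i$.

Write $\Lambda=\ell\delta'+p\delta+\lambda$. The condition for $i=-1$
says that $p\ge\ell$. The remaining conditions put $-\lambda/\ell$ in the
fundamental alcove of $E_8$, whose vertices have norm at most 1. Thus
$\Lambda^2=\lambda^2-2\ell p\le-\ell^2$, that is,
\[
n\ge1+\tfrac12\ell^2>\ell .
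\]
The factor $(1-q^n)^{-1}$ is therefore absent from \eqref{eq:bound},
which proves strictness.

Evaluate the series in \eqref{eq:bound} at $q=\e^{-\sigma}$. Its
coefficients are nonnegative. The function $g(u)=-\log(1-\e^{-u})$ is
decreasing, exceeds $\e^{-u}$, and has integral $\pi^2/6$ over
$(0,\infty)$. Hence
\[
\log\mult(\Lambda)\le\sigma n+\frac{8\pi^2}{6\sigma}
+\frac1\sigma\int_0^{\sigma\ell}g(u)\,du
\le\sigma n+\frac1\sigma\Big(\frac{3\pi^2}{2}-\e^{-\sigma\ell}\Big).
\]
For $\sigma=\pi\sqrt{3/(2n)}$ we have $\sigma\ell\le\pi\sqrt3$, and
\eqref{eq:exp} follows. Finally, $\dim\fg^{(\Lambda)}$ is the coefficient
of $q^n$ in $(1-q)\phi(q)^{-9}$. By the Hardy--Ramanujan asymptotics its
logarithm is $\pi\sqrt{6n}+O(\log n)$.
\end{proof}

\subsection{The coset Virasoro algebra and the transversal basis}
\label{app:basis}

Let $\omega$ be the conformal vector of $V$. Let $\mathfrak s$ be $E_8$
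or a regular subalgebra $D_8$, with orthonormal basis $X^a$ and Coxeter
number $h^\vee=30$ or 14. In both cases the level-1 Sugawara vector of
$\mathfrak s$ is $\omega$. Subtracting the Sugawara vector of the
diagonal level-2 currents from $\omega\otimes\one+\one\otimes\omega$
leaves
\begin{equation}\label{eq:coset}
\omega_{\mathfrak s}=\frac1{h^\vee+2}
\Big(\omega\otimes\one+\one\otimes\omega-\sum_aX^a\otimes X^a\Big).
\end{equation}
By \cite{GKO}, the modes $L_m$ of $\omega_{E_8}$ commute with the diagonal
currents and form a Virasoro algebra with $c=16-\frac{31}2=\frac12$.

By \cite{BDM}, $V$ is a module for $V\otimes V$ twisted by the exchange
of the two factors. Its fields in the variable $y=w^2$ are obtained from
those of $V$, placed at $w$ for the first factor and at $-w$ for the
second, by changing the coordinate to $y$. For the first factor they are
\begin{equation}\label{eq:fields}
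\frac{X(w)}{2w},\qquad\frac{T(w)}{4w^2}+\frac1{4w^4}.
\end{equation}
The diagonal currents thus have modes $X_{2m}$, and the total weight
operator is $\frac12(T_0+1)$. The vector $\omega_{E_8}$ acts on $V$ by
\begin{equation}\label{eq:cT}
\cT(w)=\sum_mL_mw^{-2m-4}
=\frac1{128w^2}\Big(T(w)+T(-w)+\frac2{w^2}+\sum_aX^a(w)X^a(-w)\Big).
\end{equation}
Products of fields at distinct points are always defined through their
matrix elements, which are rational functions. This is the coset
construction for a winding subalgebra \cite{KW,Bw}.

We evaluate \eqref{eq:cT} on states of momentum $\mu$. Inside the
bracket, the first three terms and the Cartan currents add up to
\[
\frac12\sum_i:\!(\xi_i(w)+\xi_i(-w))^2\!:+\frac4{w^2},
\]
which involves only odd modes. Each root $\alpha$ contributes
$(-1)^{\alpha\cdot\mu}\Phi^{2\alpha}(w)/(4w^2)$. So $L_m$ acts at momentum
$\mu$ as the operator $L^\mu_m$ of \eqref{eq:L}. That formula also shows
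that $(L^\mu_m)^\dagger=L^\mu_{-m}$.

We need three further relations.

\smallskip\noindent(i) \emph{If $\chi\in Q$ and $\chi^2=4$, then $L^\mu$
and $L^{\mu+\chi}$ commute.}
The roots with $\alpha\cdot\chi$ even form a system $D_8$. The same
calculation shows that $\omega_{D_8}$ acts at momentum $\mu$ as
$L^\mu+L^{\mu+\chi}$. Hence $L^{\mu+\chi}$ represents
$\omega_{D_8}-\omega_{E_8}$, which is the difference of two Sugawara
vectors. Its modes are built from the $X_{2m}$, and so they commute with
the $L_m$.

\smallskip\noindent(ii) \emph{If $\beta$ is a root, $\beta\cdot\mu$ is
even and $p$ is odd, then
$\Phi^\beta_pL^\mu_m=L^{\mu+\beta}_m\Phi^\beta_p$.}
At momentum $\mu$, the current $\cV(\e^\beta,w)$ is
$\e^\beta w^{\beta\cdot\mu}\Phi^\beta(w)$ times a normal ordered
exponential of even oscillators. Its even modes, which are the
coefficients of the odd powers of $w$, commute with $L_m$. The relation
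follows by taking matrix elements between states without even
oscillators.

\smallskip\noindent(iii) \emph{For a root $\beta$ one has
$\{\Phi^\beta_p,\Phi^\beta_{p'}\}=2(-1)^p\delta_{p+p',0}$ and
$(\Phi^\beta_p)^\dagger=(-1)^p\Phi^\beta_{-p}$.}
These are the relations of the neutral fermion of \cite{DJKM}. They
follow from \eqref{eq:Phi} and
$\Phi^\beta(w)\Phi^\beta(w')=\frac{w-w'}{w+w'}:\!\Phi^\beta(w)\Phi^\beta(w')\!:$.
The operators belonging to orthogonal roots commute.

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Every class in $Q/2Q$ is represented by 0, by a root, or by a sum of two
orthogonal roots. Since $E_7\supset A_1^7$ and $D_6\supset A_1^6$, the
roots involved extend to eight orthogonal roots $\beta_i$. Then all
$\lambda\cdot\beta_i$ are even.

By (i), the eight Virasoro algebras $L^{\beta_i}$ commute. We have
$\sum_\alpha(-1)^{\alpha\cdot\beta_i}=128-112=16$. So for each of them the
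vacuum of $M$ is a highest weight vector of weight
$\frac1{32}+\frac{16}{512}=\frac1{16}$. By unitarity it generates a
submodule $M_0\cong R^{\otimes8}$.

By (ii), the $\Phi^{\beta_i}_p$ with $p>0$ odd annihilate $M_0$. By (iii),
the states \eqref{eq:states} are then nonzero and mutually orthogonal,
with norms independent of the $J_i$. Those with $\cA=1$ are counted by
\[
\prod_{m\ge1}(1+q^{2m-1})^8(1+q^{2m})^8=\prod_{m\ge1}(1-q^{2m-1})^{-8}.
\]
This is the character of $M$, so the states form a basis.

The lattice $Q_0=\sum\Z\beta_i$ has index 16 in $Q$ and contains $2Q$ and
$\lambda$. Hence $Q_0/2Q$ has 16 elements. The map $x\mapsto\frac12x^2$
modulo 2 is a nonzero homomorphism on this group, so it takes the value 1
on exactly eight classes. These are the classes of the $\beta_i$, which
are distinct because $Q$ has no vector of norm 1.

On the left side of \eqref{eq:kappa} the homomorphism takes the value
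$\frac12\lambda^2+\sum|S_i|$. If the degree is congruent to $n$, this is
congruent to $\frac12\lambda^2+n$, which is odd by \eqref{eq:ident}. So
$\kappa$ exists and is unique. By (ii), moving $L^\lambda_m$ through the
operators $\Phi$ in \eqref{eq:states} turns it into $L^{\beta_\kappa}_m$.
\end{proof}

Let $V_{\rm odd}$ be the part of $V$ of odd weight. Applying the lemma to
all momenta gives
\begin{equation}\label{eq:HR}
V_{\rm odd}=H\otimes R,
\end{equation}
where $H$ is spanned by the states $\ket{h;\emptyset}$ and the $L_m$ act
on the factor $R$.

\subsection{The bracket as a free fermion}

We identify $E_{10}^{[1]}$ with $V$, so that $E_{10}^{[2]}=[V,V]$. We
compute this bracket in three steps.

\medskip\noindent{\bf Step 1: the bracket as a residue.}
Put $t=-x^2$, $y=z^2+t$ and $w=f(z)=y^{1/2}$. Then $y$ is a local
coordinate at both points $z=\pm x$, and $w$ is a coordinate near
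infinity. We use the coordinate covariance of vertex algebras
\cite{Hu,FBZ} in the following form. There are invertible operators
\[
C_{\pm x}=\exp\Big(\sum_{p>0}\gamma_p(\pm x)T_p\Big)(\pm2x)^{-T_0}
\]
such that, for $z$ near $\pm x$,
\[
C_{\pm x}X(y)C_{\pm x}^{-1}=\frac{X(z\mp x)}{2z},\qquad
C_{\pm x}T(y)C_{\pm x}^{-1}=\frac{T(z\mp x)}{4z^2}+\frac1{4z^4}.
\]
The last term is $\frac8{12}$ times the Schwarzian derivative of $z$ with
respect to $y$. In the same way, conjugation by
$\Gamma_f=\e^{tT_{-2}/2}$ relates the fields in the coordinates $z$ and
$w$. Define
\begin{equation}\label{eq:Psi}
\Psi_x(u\otimes v)=\e^{tT_{-2}/2}\,\cV(C_xu,x)\,\cV(C_{-x}v,-x)\one .
\end{equation}
This takes values in the completion of $V$ with respect to the weight.
Insert the one-form $X(z)y^mdz$ and apply the residue theorem. The only
poles are at $\pm x$ and $\infty$, so
\begin{equation}\label{eq:equiv}
X_{2m}\Psi_x=\Psi_x\,(X_m\otimes1+1\otimes X_m).
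\end{equation}

Rescaling $z$ shows that the component of $\Psi_x$ from total weight $p$
to weight $p'$ is proportional to $x^{p'-2p}$. The part of $\Psi_x$ with
values in $V_{\rm odd}$ is therefore its odd part in $x$. We write it as
\begin{equation}\label{eq:modes}
x^{-1}\sum_{j\in\Z}\psi_j\,t^{-j},\qquad
\psi_j:V\otimes V\to V_{\rm odd}.
\end{equation}
The map $\psi_j$ sends weight $p$ to the weight $p'$ with
$\frac12(p'+1)=p-j$. We claim that
\begin{equation}\label{eq:bracket}
[u,v]=-8\Res_x\,x^2\,\Psi_x(u\otimes v)\otimes\Omega_f
=8\sum_{j\ge1}\psi_j(u\otimes v)\otimes B_j .
\end{equation}
The second equality follows from \eqref{eq:B} and \eqref{eq:modes}.

For the first equality, take $u=\e^\mu$ and $v=\e^\nu$. They correspond
to the real roots $r=\delta'+(\frac12\mu^2-1)\delta+\mu$ and
$s=\delta'+(\frac12\nu^2-1)\delta+\nu$, for which
\[
r\cdot s=2-\tfrac12\mu^2-\tfrac12\nu^2+\mu\cdot\nu,\qquad
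\epsilon(r,s)=(-1)^{\nu^2/2-1}\epsilon(\mu,\nu).
\]
In \eqref{eq:comm} set $z_1=2x$, so that $\Res_{z_1}=2\Res_x$, and
translate the two points to $\pm x$. The integrand becomes
\[
-4x^2\,(2x)^{-\mu^2/2}(-2x)^{-\nu^2/2}\;
\Gamma_f\cV(\e^\mu,x)\cV(\e^\nu,-x)\one\otimes\Omega_f .
\]
Since $\e^\mu$ and $\e^\nu$ are primary, this equals
$-4x^2\Psi_x(\e^\mu\otimes\e^\nu)\otimes\Omega_f$, as claimed.

Both sides of \eqref{eq:bracket} intertwine the affine algebra, by
Proposition~\ref{prop:comm} and \eqref{eq:equiv}. It is therefore enough
to show that the vectors $\e^\mu\otimes\e^\nu$ generate $V\otimes V$
under the diagonal action. We recall the standard argument with Demazure
modules (cf.\ \cite{Ku}).

Let $\mathfrak n$ be the subalgebra of raising operators for the highest
weight vector $\one$. The extremal vectors of $V$ are the $\e^\nu$. Given
$\e^\nu$ and a simple lowering operator $f_i$, the lower end $v'$ of the
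$i$-string through $\e^\nu$ is extremal and satisfies $f_iv'=0$. The space
$\mathcal U(\mathfrak n)v'$ contains $\e^\nu$ and is stable under $f_i$.
So $\sum_\nu\mathcal U(\mathfrak n)\e^\nu$ is a submodule of $V$, and
hence equals $V$. Since $\mathfrak n\one=0$, the vectors
$\one\otimes\e^\nu$ generate $\one\otimes V$, and this generates
$V\otimes V$. Thus \eqref{eq:bracket} holds for all $u$ and $v$.

\medskip\noindent{\bf Step 2: the $\psi_j$ are the modes of a primary
field of weight $\frac12$.}
For a homogeneous functional $\varphi$ on $V$, consider
\[
\mathcal E=\varphi\Big(\e^{tT_{-2}/2}\,\cT(z)\,
\cV(C_xu,x)\cV(C_{-x}v,-x)\one\Big),
\]
with $\cT$ as in \eqref{eq:cT}. This is an even rational function of $z$.
It is thus a rational function of $y$, with poles only at $y=0,t,\infty$.
By coordinate covariance, its expansions at $y=0$ and $y=\infty$ are
\[
\sum_m\varphi\big(\Psi_xL_m(u\otimes v)\big)y^{-m-2}
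\qquad\text{and}\qquad
\sum_m\varphi\big(L_m\Psi_x(u\otimes v)\big)y^{-m-2}.
\]
Near $z=0$ we have $\sum_aX^a(z)X^a(-z)=248/(4z^2)+O(1)$. The leading
term of $\cT(z)$ is therefore $(2+62)/(128z^4)$. Since $z^2=y-t$,
\[
\mathcal E=\frac{\varphi(\Psi_x(u\otimes v))}{2(y-t)^2}
+O\Big(\frac1{y-t}\Big).
\]
The residue theorem for $y^{m+1}(y-t)\,\mathcal E\,dy$ gives
\[
[L_{m+1}-tL_m,\Psi_x]=\tfrac12t^{m+1}\Psi_x .
\]
The $L_m$ preserve the parity of the weight on $V$, so in modes this reads
\begin{equation}\label{eq:recur}
[L_{m+1},\psi_j]-[L_m,\psi_{j+1}]=\tfrac12\psi_{m+j+1}.
\end{equation}
The map $\psi_j$ lowers the total weight by $j$, where the total weight on
$V$ is $\frac12(T_0+1)$. By \eqref{eq:equiv} it commutes with the
Sugawara operators. Hence $[L_0,\psi_j]=-j\psi_j$. Induction on $|m|$ in
\eqref{eq:recur} now yields
\begin{equation}\label{eq:primary}
[L_m,\psi_j]=-\Big(\frac m2+j\Big)\psi_{m+j}.
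\end{equation}

\medskip\noindent{\bf Step 3: identification with the $b_j$.}
By unitarity, $V\otimes V$ is a direct sum of irreducible modules for the
$L_m$, with highest weights $0$, $\frac12$ or $\frac1{16}$ \cite{FQS}. The
$\psi_j$ change $L_0$ by integers. By \eqref{eq:HR} they therefore vanish
on the first two types. Write the sum of the remaining modules as
$H'\otimes R$.

Relation \eqref{eq:primary} reduces every matrix element of the $\psi_j$
to the matrix elements of $\psi_0$ between highest weight vectors. The
$b_j$ satisfy the same relation \eqref{eq:Ramond}, and
$\bra\emptyset b_0\ket\emptyset\ne0$. It follows that
\begin{equation}\label{eq:psib}
\psi_j=\theta\otimes b_j
\end{equation}
for a single linear map $\theta:H'\to H$.

This map is onto. Indeed, suppose that a homogeneous functional $\varphi$
of odd weight vanishes on the images of all the $\psi_j$. Taking $v=\one$
and $x=1$ in \eqref{eq:Psi} gives
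$\varphi(\e^{-T_{-2}/2}\e^{T_{-1}}C_1u)=0$ for all $u\in V$. The operator
$C_1$ is invertible, and the exponentials differ from the identity by
terms that raise the weight. Hence $\varphi=0$. So the images of the
$\psi_j$ span $V_{\rm odd}$, and $\theta(H')=H$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:bracket}, \eqref{eq:psib} and the surjectivity of $\theta$,
the space $E_{10}^{[2]}$ is spanned by the vectors
\[
\sum_{j\ge1}b_j\ket{h;J}\otimes B_j ,
\]
where $b_j$ acts on the label $J$. For $J=\emptyset$ this vector
vanishes. Otherwise it is $E(h,J)$, which has degree $\deg h+2\|J\|-2$.

At central charge 16 one has
$A^-_2(A^-_{-2})^p\one=4p(p+1)(A^-_{-2})^{p-1}\one$. This gives
$\langle B_i|B_j\rangle=j\,\delta_{ij}$. The vectors $\ket{h;I}\otimes B_j$
thus form an orthogonal basis of $V_{\rm odd}\otimes W_2$.

Such a vector with $j\notin I$ occurs in $E(h,I\cup\{j\})$ and in no other
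state \eqref{eq:basis}. So the states \eqref{eq:basis} are nonzero and
mutually orthogonal. For the same reason, a combination of them is purely
transversal exactly when it involves only $J=\{1\}$.

The vectors with $j\in I$ occur in no state \eqref{eq:basis}, and they
give the family (b). For fixed $h$ and $J$, the $r$ terms of $E(h,J)$ span
an $r$-dimensional space. The $r-1$ vectors (c) lie in this space and are
independent. They are orthogonal to $E(h,J)$, because $\langle B_j|B_j\rangle=j$
and the norm of $\ket{h;I}$ does not depend on $I$. Finally, the family (a)
is a basis of the orthogonal complement of $V\otimes W_2$.
\end{proof}

\subsection{The polynomials $P_J$}\label{app:rec}

The states $\ket J$ can be generated with Virasoro operators alone. We
use the quantum KdV charge of spin three \cite{BLZ}, normalized as
\[
\mathcal I=\frac67\Big(2\sum_{m>0}L_{-m}L_m+L_0^2-\frac5{24}L_0+\frac7{768}\Big).
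\]
Up to terms linear in $L_0$ and a constant, $\mathcal I$ is a multiple of
the zero mode of the normal ordered square of the stress tensor. For a
single fermion this square has no quartic term. By Wick's theorem,
$\mathcal I$ is therefore a constant plus a combination of the
$b_{-j}b_j$. It annihilates $\ket\emptyset$, and by \eqref{eq:Ramond} its
eigenvalue on $\ket{\{j\}}$ is
\[
\frac67\Big(2\sum_{m=1}^{j-1}\big(j-\tfrac m2\big)^2+\frac{j^2}4
+j^2+\frac j8-\frac{5j}{24}\Big)=j^3 .
\]
Hence $\mathcal I\ket J=\big(\sum_{i\in J}i^3\big)\ket J$.

In $L_{-j}=\sum_{p>j/2}(p-\frac j2)\,b_{-p}b_{p-j}$, the term with index
$p$ raises $\mathcal I$ by $j^3-3jp(j-p)$. This equals $j^3$ only for
$p=j$. If $j$ exceeds all elements of $J$, we obtain
\[
\ket{J\cup\{j\}}=(-1)^{|J|}\,\frac{2\sqrt2}{j}
\prod_{\substack{j/2<p<2j\\ p\ne j}}
\Big(1+\frac{\mathcal I-j^3-\sum_{i\in J}i^3}{3jp(j-p)}\Big)\,L_{-j}\ket J .
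\]
Starting from $\ket\emptyset$ and commuting the nonnegative modes to the
right gives every $P_J$.

\end{document}
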